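\documentclass[aps,prx,10pt,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\brho}{\bar{\rho}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vk}{{\bf k}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\vR}{{\bf R}}
\newcommand{\vr}{{\bf r}}
\newcommand{\ve}{{\bf e}}
\newcommand{\Smax}{S_{\max}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Bounding entropy by structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of a particle system, in or out of equilibrium, is limited
by its spatial correlations. Ariel and Diamant estimated this limit by a
closed-form functional of the structure factor $S(\vq)$, obtained within
a Gaussian approximation and later used as an upper bound. We replace
the approximation by a proved inequality. The functional, restricted to
wavevectors where $S<1$ and divided by an explicit factor $1+\eta$,
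bounds the excess entropy of any distribution of any number of particles
in a periodic box. Neither the constant nor the coefficient of $\eta$ in
this factor can be lowered. If $S\le1$ everywhere and is isotropic, the
true entropy loss in $d$ dimensions is at least $d/(d+1)$ of the
Gaussian value. Conversely, any structure factor that is bounded away
from zero and infinity, and whose integrated deviation from unity is
small, is realized exactly by a system with nearly the Gaussian entropy.
For such structure factors with $S\le1$, the two results determine the
maximum entropy with a controlled error. An exactly solvable example
shows that the uncorrected functional is not an upper bound, even for
arbitrarily weak correlations. The inequality is applied to a
partitioned gas, free fermions, and hyperuniform systems, and is
extended to mixtures.
\end{abstract}

\maketitle

\section{Introduction}
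\label{sec_intro}

Shannon's formula assigns an entropy to any distribution of microstates,
and thus to steady states far from equilibrium. Evaluating the formula
is another matter, since a many-particle distribution cannot be sampled
adequately. One remedy is to ask what an accessible observable implies
about the entropy \cite{Perspective2026}. A natural choice of observable
is the structure factor, which for $N$ particles at positions $\vR_n$ is
\begin{equation}
  S(\vq)=N^{-1}\langle|\trho(\vq)|^2\rangle,\qquad
  \trho(\vq)=\sum_{n=1}^N e^{-i\vq\cdot\vR_n}.
\label{eq:S}
\end{equation}
Let $h$ be the entropy per particle in excess of the ideal gas, and let
$h^*[S]$ be the supremum of $h$ over all systems with a given structure
factor. Ariel and Diamant \cite{Ariel2020} posed the problem of finding
$h^*$. They mapped it onto an equilibrium fluid with an effective pair
potential and, treating that fluid in a Gaussian approximation, obtained
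\begin{equation}
  h_0[S]=\frac{1}{2(2\pi)^d\brho}\int d\vq\,(\ln S-S+1),
\label{eq:h0}
\end{equation}
where $\brho$ is the mean density and $d$ the dimension.

Equation~\eqref{eq:h0} has since been extended to mixtures and
orientational degrees of freedom, and applied to jammed droplets and
swarming bacteria \cite{Sorkin2023a,Sorkin2023b}. Recent works quote it
as an inequality, $h\le h_0$ \cite{Perspective2026,Diamant2024}. The
Gaussian approximation, however, comes with no estimate of its error or
of the error's sign. In fact, we will see that $h\le h_0$ can fail even
when $S$ is arbitrarily close to $1$.

Our central result is an inequality that always holds. Choose a set $K$
of wavevectors on which $S\le1$, and let $\Smax$ be the supremum of the
structure factor over all $\vq\ne0$. Then
\begin{equation}
  h\le\frac{1}{1+\eta}\,\frac{1}{2(2\pi)^d\brho}
  \int_K d\vq\,(\ln S-S+1),\qquad
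  \eta=\frac{1}{d(2\pi)^d\brho}\int_K d\vq\,(\Smax-S).
\label{eq:main}
\end{equation}
This is the form for a large system with isotropic $S$ and $K$. The
general statement, for finite $N$ and without any symmetry, is
Eq.~\eqref{eq:bound}. It assumes neither equilibrium nor weak coupling,
and nothing about higher-order correlations. We also prove a converse,
Eq.~\eqref{eq:converse}, by constructing a system that has exactly the
prescribed structure factor and nearly the entropy $h_0$. Together the
two results identify a regime in which Eq.~\eqref{eq:h0} is the correct
maximum entropy. The small parameter of this regime is $1-g(0)$, where
$g(\vr)$ is the pair distribution function. The deviation of $S$ from
$1$ need not be small.

Several ingredients of the work have earlier sources. The closest
rigorous result known to us is Mermin's proof that Debye-H\"uckel theory
bounds from below the structure factor and free energy of the
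one-component plasma \cite{Mermin1968a}. That result is specific to the
Coulomb interaction. The vector fields and the Schwarz inequality that
we use are those of the classical Bogoliubov inequality
\cite{Mermin1968b}. Integrating a Cram\'er-Rao bound along a diffusion
to obtain an entropy inequality is a standard device of information
theory \cite{Stam1959,Barron1986}. The diffusion that we choose is
advection by a Kraichnan velocity field, for which the pair correlations
are known to obey a closed equation \cite{Kraichnan1968,Falkovich2001}.
The new step is to combine these elements and tune the spectrum of the
flow in time. The converse adapts to particles F\"ollmer's
entropy-minimizing drift \cite{Follmer1985,Lehec2013}. Earlier
sufficient conditions for realizing a given pair correlation require
$\brho\int d\vr\,|g-1|$ to lie below a constant of order unity
\cite{Kuna2007}, a condition that we do not need. A numerical approach
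to realizability was developed in Ref.~\cite{Zhang2020}.

Section~\ref{sec_bound} derives the bound, states the converse, and
compares them with previous expressions. Section~\ref{sec_examples}
treats five examples analytically. The last two show that the
restriction to $S\le1$ and the factor $1+\eta$ are both needed.
Section~\ref{sec_discussion} discusses limitations and open questions.
The proof of the converse and the extension to mixtures are given in the
appendices.

\section{Entropy bound from structure factor}
\label{sec_bound}

We consider $N$ particles in a periodic cube of side $L$ and volume $V$.
Wavevectors belong to $(2\pi/L)\mathbb{Z}^d$, and $N^{-1}\sum_\vq$
becomes $[(2\pi)^d\brho]^{-1}\int d\vq$ in a large system. Let
$p(\vR_1,\dots,\vR_N)$ be the probability density relative to the
uniform distribution, so that $p\equiv1$ for the ideal gas. The entropy
deficit is
\begin{equation}
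  D=\langle\ln p\rangle=-Nh\ge0,
\end{equation}
with $D=\infty$ if there is no density. As $D$ is convex in $p$,
averaging over particle labels or translations cannot increase it, and
such averaging leaves $S$ unchanged. We use Eq.~\eqref{eq:S} for
$\vq\ne0$ and set $S(0)\equiv0$, removing the trivial forward peak. We
define $\Smax=\max\{1,\sup_{\vq}S(\vq)\}$ and
\begin{equation}
  h_K[S]=\frac{1}{2N}\sum_{\vk\in K}[\ln S(\vk)-S(\vk)+1].
\end{equation}
Throughout, $K=-K$ and $0\notin K$. Taking all nonzero wavevectors for
$K$ gives $h_0$.

\subsection{Random stirring}
\label{sec_stir}

The idea is to subject the unknown distribution to an artificial
dynamics and keep account of the entropy that it gains. Since $D$ cannot
become negative, any guaranteed gain is a lower bound on the initial
deficit. We need a dynamics for which both the evolution of $S$ and a
bound on the entropy gain can be written in terms of $S$ alone. Stirring
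all particles with one random, compressible flow has this property.

Let $K$ be finite. For $\vk\in K$, with $\hk=\vk/k$, define two vector
fields on configuration space,
\begin{equation}
  A_\vk=\sum_n\cos(\vk\cdot\vR_n)\,\hk\cdot\nabla_n,\qquad
  B_\vk=\sum_n\sin(\vk\cdot\vR_n)\,\hk\cdot\nabla_n .
\end{equation}
The dynamics is the diffusion generated by
\begin{equation}
  {\cal L}=\frac{1}{2N}\sum_{\vk\in K}\beta_\vk(t)
  \left(A_\vk^2+B_\vk^2\right)+\nu\sum_n\nabla_n^2 .
\label{eq:gen}
\end{equation}
The intensities $\beta_\vk=\beta_{-\vk}\ge0$ are piecewise smooth in
time, and $\beta_\vq=0$ for $\vq\notin K$. The small diffusivity $\nu>0$
makes the equation $\partial_tp={\cal L}^\dagger p$ uniformly parabolic.
Hence a smooth positive density remains smooth and positive, which
justifies the integrations by parts below.

We begin with the structure factor. The first-order derivatives in
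$A_\vk^2$ and $B_\vk^2$ cancel, leaving
\begin{equation}
  A_\vk^2+B_\vk^2=\sum_{m,n}\cos[\vk\cdot(\vR_m-\vR_n)]\,
  (\hk\cdot\nabla_m)(\hk\cdot\nabla_n).
\end{equation}
For $\vr=\vR_m-\vR_n$ this gives
$(A_\vk^2+B_\vk^2)e^{i\vq\cdot\vr}
=2(\hk\cdot\vq)^2[\cos(\vk\cdot\vr)-1]e^{i\vq\cdot\vr}$.
We sum over $m,n$, average, and use the symmetry $\vk\to-\vk$. For
$\vq\ne0$ the result is
\begin{equation}
  \partial_tS(\vq)=q^2\beta_\vq
  +\frac1N\sum_{\vk\in K}\beta_\vk(\hk\cdot\vq)^2
  \left[S(\vq-\vk)-S(\vq)\right]+2\nu q^2[1-S(\vq)].
\label{eq:Sdot}
\end{equation}
The first term comes from the forward peak, $|\trho(0)|^2=N^2$, at
$\vk=\vq$. Equation~\eqref{eq:Sdot} is exact and closed.

We turn to the entropy. For a vector field $A$, let
\begin{equation}
  \psi_A=\frac{A^\dagger p}{p}=-A\ln p-\dv A,
\end{equation}
so that $\langle\psi_AF\rangle=\langle AF\rangle$ for any smooth $F$.
The contribution of $A^2$ to $\dot D$ is
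\begin{equation}
  \int(A^{\dagger2}p)\ln p=\langle\psi_A\,A\ln p\rangle
  =-\langle\psi_A^2\rangle-\langle\psi_A\dv A\rangle .
\label{eq:Adot}
\end{equation}
In our case $\dv A_\vk=-k\sum_n\sin(\vk\cdot\vR_n)$ and
$\dv B_\vk=k\sum_n\cos(\vk\cdot\vR_n)$. Therefore, dropping the index
$\vk$ on the fields,
\begin{align}
  \langle\psi_A\dv A+\psi_B\dv B\rangle
  &=\langle A\dv A+B\dv B\rangle=-Nk^2,\label{eq:id1}\\
  \langle(\dv A)^2+(\dv B)^2\rangle&=Nk^2S(\vk).\label{eq:id2}
\end{align}
By the Schwarz inequality these identities imply
$\langle\psi_A^2+\psi_B^2\rangle\ge Nk^2/S(\vk)$. The last term of
Eq.~\eqref{eq:gen} can only decrease $D$. Substitution in
Eq.~\eqref{eq:Adot} thus yields
\begin{equation}
  -\dot D\ge\frac12\sum_{\vk\in K}k^2\beta_\vk
  \left[\frac{1}{S(\vk,t)}-1\right].
\label{eq:Ddot}
\end{equation}

If Eq.~\eqref{eq:Sdot} contained only its first term, integrating
Eq.~\eqref{eq:Ddot} until $S=1$ would give exactly $h\le h_K$. The
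correction to the Gaussian formula comes from the coupling between
modes, which we control next.

\subsection{Upper bound}
\label{sec_upper}

Take numbers $M>\Smax$ and $s_\vk=s_{-\vk}$, with $S(\vk)<s_\vk<1$ for
$\vk\in K$, and define
\begin{equation}
  \eta=\max_{|\ve|=1}\frac1N\sum_{\vk\in K}(M-s_\vk)(\hk\cdot\ve)^2 .
\label{eq:eta0}
\end{equation}
We may assume that the initial density is smooth and positive. Indeed,
independent Gaussian displacements of variance $\sigma^2$ make it so.
They do not increase $D$, and they multiply $S-1$ by
$e^{-\sigma^2q^2}$, which preserves the assumed inequalities when
$\sigma$ is small.

Let $\eta'=\eta+2\nu$. We choose the intensities
\begin{equation}
  \beta_\vk(t)=(M-s_\vk)\,e^{-(1+\eta')k^2t}\qquad(t<t_\vk),
\label{eq:protocol}
\end{equation}
where $t_\vk$ is the time at which this expression has dropped to $M-1$.
At later times $\beta_\vk=0$. In terms of $y(\vq,t)=M-S(\vq,t)$,
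Eq.~\eqref{eq:Sdot} reads
\begin{equation}
  \partial_ty(\vq)=-q^2\beta_\vq+\frac1N\sum_{\vk\in K}\beta_\vk
  (\hk\cdot\vq)^2[y(\vq-\vk)-y(\vq)]+2\nu q^2[M-1-y(\vq)].
\end{equation}
Initially $y>0$ for all $\vq$, and $y=M$ at $\vq=0$ at all times. As
long as $y$ is nonnegative everywhere, we may discard the terms
containing $y(\vq-\vk)$ and $M-1$. Since $\beta_\vk\le M-s_\vk$,
Eq.~\eqref{eq:eta0} then gives
\begin{equation}
  \partial_ty(\vq)\ge-q^2\beta_\vq-\eta'q^2y(\vq).
\label{eq:ydot}
\end{equation}
Integrating, we find
\begin{equation}
  y(\vq,t)\ge
  \begin{cases}
  y(\vq,0)\,e^{-\eta'q^2t}, & \vq\notin K,\\[2pt]
  (M-s_\vq)\,e^{-\eta'q^2t-q^2\min(t,t_\vq)},\quad & \vq\in K.
  \end{cases}
\label{eq:ylow}
\end{equation}
Both expressions are strictly positive. Moreover, the smoothness of $p$
implies that $S\to1$ as $q\to\infty$, uniformly over bounded time
intervals. Only finitely many $y(\vq)$ can therefore come close to zero,
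and by Eq.~\eqref{eq:ylow} none of them can be the first to reach it.
Hence Eq.~\eqref{eq:ylow} holds at all times.

In particular, for $t<t_\vk$ we have
$S(\vk,t)\le b_\vk(t)\equiv M-\beta_\vk(t)$. The function $b_\vk$ rises
from $s_\vk$ to $1$ at the rate $\dot b_\vk=(1+\eta')k^2\beta_\vk$. We
insert this in Eq.~\eqref{eq:Ddot} and integrate up to the last of the
times $t_\vk$. Since the final deficit is nonnegative, the initial one
satisfies
\begin{equation}
  D\ge\frac{1}{2(1+\eta')}\sum_{\vk\in K}\int_{s_\vk}^1
  \left(\frac1b-1\right)db
  =\frac{1}{2(1+\eta')}\sum_{\vk\in K}(s_\vk-1-\ln s_\vk).
\label{eq:Dlow}
\end{equation}
We now let $\nu\to0$, $M\to\Smax$, and $s_\vk\to S(\vk)$. Adding modes
with $S=1$ to $K$ only weakens the inequality, and an infinite $K$ is
reached by monotone convergence.

We have proved the following. {\em For every distribution of $N$
particles, and every set $K$ on which $S\le1$,}
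\begin{equation}
  h\le\frac{h_K[S]}{1+\eta},\qquad
  \eta=\max_{|\ve|=1}\frac1N\sum_{\vk\in K}
  [\Smax-S(\vk)](\hk\cdot\ve)^2,
\label{eq:bound}
\end{equation}
{\em provided that $\eta$ is finite.} When $S$ and $K$ have cubic
symmetry, $(\hk\cdot\ve)^2$ can be replaced by $1/d$, which gives
Eq.~\eqref{eq:main}. Equation~\eqref{eq:Dlow} shows that the bound
remains valid if $\Smax$ and $S(\vk)$ are replaced by upper estimates,
the latter not exceeding $1$. Measurement errors can be included in this
way. The set $K$ is free and may be optimized.

The result is simplest when $S\le1$ at all wavevectors. Define
\begin{equation}
  \delta=\frac1N\Big(1+\sum_{\vq\ne0}|1-S(\vq)|\Big).
\label{eq:delta}
\end{equation}
Let $Q(\vr)\ge0$ be a Fej\'er kernel, with Fourier coefficients
$\hat Q(\vq)\in[0,1]$ and $\hat Q(0)=1$. Then
\begin{equation}
  0\le\frac1N\Big\langle\sum_{m\ne n}Q(\vR_m-\vR_n)\Big\rangle
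  =N-1-\sum_{\vq\ne0}\hat Q(\vq)[1-S(\vq)].
\end{equation}
Letting $\hat Q$ increase to $1$ shows that $\delta\le1$. The Fourier
series of $g$ thus converges absolutely, and $\delta=1-g(0)$. We can
take all nonzero wavevectors for $K$, with $\eta\le\delta$ in general
and $\eta\le\delta/d$ under cubic symmetry. In the latter case,
\begin{equation}
  h\le\frac{d}{d+1-g(0)}\,h_0[S]\le\frac{d}{d+1}\,h_0[S]
  \qquad(S\le1).
\label{eq:sub}
\end{equation}
Thus, in three dimensions, at least three quarters of the entropy loss
predicted by Eq.~\eqref{eq:h0} is guaranteed, however strong the
correlations. Without symmetry the guaranteed fraction is
$1/(1+\delta)\ge1/2$.

\subsection{Maximum entropy}
\label{sec_max}

To find how close Eq.~\eqref{eq:bound} is to $h^*$, we need a system of
high entropy with the given structure factor. We outline its
construction here and give the proof in Appendix~\ref{app_converse}.

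Particles are added one at a time. Most are placed at random. A small
fraction $\epsilon$ are steered by a bounded field generated by the
randomly placed particles that preceded them, so as to offset their
density fluctuations. Once the record of which particles were steered is
erased, the entropy cost is nearly quadratic in the field. A suitable
choice of the field reproduces Eq.~\eqref{eq:h0} up to small errors, and
a fixed-point argument removes the error in $S$ altogether.

The result is as follows. {\em For every $s_0\in(0,1)$ there are
constants $\delta_0>0$ and $C$, depending only on $s_0$, with the
following property. Any even function $S(\vq)$ satisfying
$s_0\le S\le1/s_0$ for $\vq\ne0$, and $\delta\le\delta_0$, is exactly
the structure factor of a homogeneous system of $N$ identical particles
with}
\begin{equation}
  h\ge(1+C\delta^{1/3})\,h_0[S].
\label{eq:converse}
\end{equation}
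No smoothness of $S$ is required, and the constants are independent of
$N$, $L$, and $d$. Combining Eqs.~\eqref{eq:bound} and
\eqref{eq:converse}, we obtain
\begin{equation}
  (1+C\delta^{1/3})\,h_0[S]\;\le\;h^*[S]\;\le\;\frac{h_0[S]}{1+\delta}
  \qquad(s_0\le S\le1,\ \ \delta\le\delta_0).
\label{eq:two}
\end{equation}
If $1-S$ has a fixed integrable shape of width $1/\xi$, then $\delta$ is
proportional to $1/(\brho\xi^d)$ in a large system. Hence, in this
class, Eq.~\eqref{eq:h0} becomes the exact maximum entropy when a
correlation volume contains many particles.

\subsection{Comparison with previous expressions}
\label{sec_compare}

Besides Eq.~\eqref{eq:h0}, two relations between entropy and pair
correlations are known from liquid theory. They are due to Green
\cite{Green1947} and Hernando \cite{Hernando1990,Laird1992},
\begin{equation}
  h^{\rm G}=-\frac{\brho}{2}\int d\vr\,(g\ln g-g+1),\qquad
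  h^{\rm H}=h^{\rm G}+h_0+\frac{1}{4(2\pi)^d\brho}\int d\vq\,(S-1)^2 .
\end{equation}
The three expressions agree to second order in the correlations
\cite{Ariel2020}. Equation~\eqref{eq:two} distinguishes between them.
Since $|g-1|\le\delta$, Green's expression reduces for small $\delta$ to
$-[4(2\pi)^d\brho]^{-1}\int d\vq\,(S-1)^2$, up to a relative error of
order $\delta$. It therefore misses $h^*$ by a finite factor when $1-S$
is not small, whereas $h_0$ and $h^{\rm H}$ are asymptotically exact.
None of the three is an upper bound in general, as shown in
Sec.~\ref{sec_cluster}.

A different inequality, in terms of the diffusion coefficient and
relaxation time, was derived in Ref.~\cite{Sorkin2023c}. It relies on
the actual kinetics of the system. The stirring used above is only a
device of the proof, and Eq.~\eqref{eq:bound} needs static data alone.

\section{Examples}
\label{sec_examples}

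\subsection{Partitioned gas}

In this model of Ref.~\cite{Ariel2020}, a line is divided into unit
cells, each holding one uniformly distributed particle. The excess
entropy of a large system is $-1$, and $S(q)=1-\sinc^2(q/2)$, where
$\sinc x=(\sin x)/x$. The Gaussian estimate reported there is
$h_0\simeq-0.78$. Since $S\le1$, Eq.~\eqref{eq:sub} applies. Every
system with this structure factor has $h\le h_0/2\simeq-0.39$. This
guaranteed value already lies below Green's estimate, $-1/4$.

\subsection{Free fermions}

Let the positions be distributed as the squared Slater determinant of
the plane waves in a set ${\cal F}$ of $N$ wavevectors. Then
$S(\vq)=1-|{\cal F}\cap({\cal F}+\vq)|/N\le1$ and $g(0)=0$. We take
${\cal F}$ to be a Fermi ball of radius $k_{\rm F}$
\cite{Torquato2008}, let $N\to\infty$, and write $x=q/(2k_{\rm F})$.

In one dimension $S=\min(x,1)$, giving $h_0=-1/2$. The exact entropy
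follows from Dyson's partition function,
$Z(\beta)=\Gamma(1+\beta N/2)/\Gamma(1+\beta/2)^N$ \cite{Dyson1962}.
Evaluating $(\ln Z-\beta\,\partial_\beta\ln Z)/N$ at $\beta=2$ gives
$h\to-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant.

In three dimensions we know of no closed form for the entropy. Here
$S=(3x-x^3)/2$ for $x<1$ and $S=1$ otherwise, so that
\begin{equation}
  h_0=12\int_0^1dx\,x^2(\ln S-S+1)
  =12\sqrt3\,\ln(2+\sqrt3)-\frac{55}{2},
\end{equation}
and $h\le3h_0/4$. Table~\ref{tbl} collects these values.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
system & exact $h$ & estimate \eqref{eq:h0} & bound \eqref{eq:sub}\\
\hline
partitioned gas, $d=1$ & $-1$ & $-0.78$ & $-0.39$\\
free fermions, $d=1$ & $-0.577$ & $-0.5$ & $-0.25$\\
free fermions, $d=3$ & & $-0.128$ & $-0.096$\\
\hline
\end{tabular}
\caption{Excess entropy per particle for $N\to\infty$ (rounded). In all
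three cases $\delta=1$, the least favorable value for the bound.}
\label{tbl}
\end{table}

\subsection{Hyperuniform systems}

In a hyperuniform system $S$ vanishes as $q\to0$ \cite{Torquato2018}.
Suppose that $S\le(q/q_0)^\alpha$ in the ball $K=\{0<q<q_0\}$, and let
$\chi=|K|/(dN)$ be the number of modes in the ball per degree of
freedom. For a large system, Eq.~\eqref{eq:main} gives
\begin{equation}
  h\le-\frac{\chi}{2}\,\frac{\alpha^2}{d+\alpha}
  \left[1+\chi\left(\Smax-\frac{d}{d+\alpha}\right)\right]^{-1}.
\end{equation}
Thus, for given $\chi$ and $\Smax$, the entropy limits the
hyperuniformity exponent. If instead $S\le s<1$ throughout the ball,
then
\begin{equation}
  h\le-\frac{d\chi}{2}\,\frac{\ln(1/s)-1+s}{1+\chi(\Smax-s)} .
\end{equation}
Reference~\cite{Ariel2020} noted that Eq.~\eqref{eq:h0} diverges in the
stealthy limit, $s\to0$. We see that, as long as $\Smax$ stays bounded,
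the true entropy diverges as well, at least logarithmically.

\subsection{Clustered gas}
\label{sec_cluster}

We now show why modes with $S>1$ were left out. The example is a
fixed-$N$ version of a Neyman-Scott cluster process \cite{Neyman1958}.
Place $J$ cubes of side $\ell$ independently and uniformly in the box.
Given the cubes, place each particle independently: with probability
$\phi$ uniformly in a randomly chosen cube, and otherwise uniformly in
the box. For $\vq\ne0$,
\begin{equation}
  S(\vq)=1+\lambda\prod_{i=1}^d\sinc^2(q_i\ell/2),\qquad
  \lambda=(N-1)\phi^2/J .
\label{eq:Scl}
\end{equation}

Given the cubes, the one-particle density relative to the uniform one is
$1-\phi+\phi u(\vr)$, where $u$ is $V/(J\ell^d)$ times the number of
cubes covering $\vr$. We have $\langle u\rangle=1$ and
$\langle u^2\rangle\le1+V/(J\ell^d)$. Using the convexity of $D$, then
that of $x\ln x$, and then Jensen's inequality, we get
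\begin{equation}
  -h\le\langle(1-\phi+\phi u)\ln(1-\phi+\phi u)\rangle
  \le\phi\langle u\ln u\rangle\le\phi\ln\langle u^2\rangle .
\end{equation}
For a large system with $J\propto N$ this becomes
\begin{equation}
  h\ge-\phi\ln\left(1+\frac{\lambda}{\brho\ell^d\phi^2}\right).
\end{equation}

The right-hand side tends to zero as $\phi\to0$ at fixed $\lambda$, that
is, at a fixed structure factor. Hence $h^*=0$ for Eq.~\eqref{eq:Scl} in
the thermodynamic limit. By contrast, $h_0$ is strictly negative for
every $\lambda>0$, and so are $h^{\rm G}$ and $h^{\rm H}$ for small
$\lambda$. The reason for the failure is simple. A cluster of $n$
particles contributes of order $n^2$ to the scattering, while it costs
only of order $n\ln n$ in entropy. Rare, large clusters can therefore
produce excess scattering at a negligible cost.

\subsection{Paired gas}

The last example shows that the denominator in Eq.~\eqref{eq:bound} is
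needed. Take $N/2$ independent pairs. The first particle of a pair is
uniform in the box. The second is displaced from it by
$(L/2)(1,\dots,1)$ plus a vector uniform in a centered cube of side
$\sigma$. After averaging over labels, $D\le(dN/2)\ln(L/\sigma)$. For
$\vq=(2\pi/L)(n_1,\dots,n_d)\ne0$,
\begin{equation}
  S(\vq)=1+(-1)^{n_1+\dots+n_d}\prod_{i=1}^d\sinc(q_i\sigma/2).
\end{equation}
Let $K$ consist of the wavevectors with odd $\sum_in_i$ inside a fixed
ball. As $\sigma\to0$, we have $S\simeq\sigma^2k^2/24$ on $K$ and
$\Smax\to2$. Consequently,
\begin{equation}
  -Nh_K\simeq|K|\ln(L/\sigma),\qquad
  \eta\to\frac{2|K|}{dN},\qquad
  \liminf_{\sigma\to0}\frac{h_K}{h}\ge\frac{2|K|}{dN}.
\end{equation}
The ball can be arbitrarily large, so $h_K$ can overestimate the entropy
loss by any factor.

Suppose that $h\le h_K/(c_1+c_2\eta)$ held for all systems, with
positive constants $c_1$ and $c_2$. This example forces $c_2\ge1$.
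Equation~\eqref{eq:converse}, applied with $S\le1$ and
$\eta\le\delta\to0$, forces $c_1\ge1$. Both coefficients in
Eq.~\eqref{eq:bound} are therefore optimal.

\section{Discussion}
\label{sec_discussion}

We have shown that a structure factor certifies an entropy loss through
a closed-form inequality, valid for any distribution of particles.
Evaluating Eq.~\eqref{eq:bound} takes one more sum over the data than
evaluating Eq.~\eqref{eq:h0}. The same holds for mixtures, where the
eigenvalues of the matrix of partial structure factors take the place of
$S$ (Appendix~\ref{app_mix}).

The results also clarify the status of the Gaussian formula. Suppressed
and enhanced fluctuations enter it on an equal footing, but they do not
carry the same information. Suppression always costs entropy, and in the
regime of Eq.~\eqref{eq:two} the minimal cost is the Gaussian one.
Enhancement may cost nothing. The contribution of $S>1$ to
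Eq.~\eqref{eq:h0} may well be a good estimate for a particular material,
but its use rests on an assumption that goes beyond the structure
factor.

The bound has limitations. It is conservative when $\eta$ is large, as
in a dense liquid with a high principal peak. For a crystal, where
$\Smax$ is of order $N$, the closed form is uninformative.
Equations~\eqref{eq:Sdot} and \eqref{eq:Ddot}, however, hold for any
stirring protocol. Solving the first and integrating the second gives a
rigorous bound that uses the entire function $S(\vq)$ rather than its
supremum. The converse, for its part, requires $S$ to stay away from
zero, and so does not cover hyperuniform systems. We do not expect the
exponent $1/3$ to be optimal.

Two questions remain open. The first is whether the uncorrected
inequality $h\le h_0$ holds for all systems with $S\le1$. The exact
entropies in Table~\ref{tbl} satisfy it, and our counterexamples have
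$\Smax>1$, but we have proved it only up to the factor in
Eq.~\eqref{eq:sub}. The second is which additional information, such as
a hard core or three-point correlations, best restores the contribution
of the peaks of $S$.

\appendix

\section{Construction of a system with a given $S(\vq)$}
\label{app_converse}

This appendix proves Eq.~\eqref{eq:converse}. The letter $C$ and the
$O(\cdot)$ symbols stand for constants that depend only on $s_0$, and
$\delta_0$ is taken small enough in terms of them. We set
$\epsilon=\delta^{1/3}$ and note that $1/N\le\delta\le\epsilon$. Let
$f_\vq=1-S(\vq)$ for $\vq\ne0$, and $f_0=0$. For a function $v(\vr)$ on
the box, $\overline v$ is its spatial mean and
$\hat v(\vq)=\overline{ve^{-i\vq\cdot\vr}}$. The convolution
$v\star v'$ is normalized to have the coefficients $\hat v\hat v'$.

\subsection{A norm}

We first construct an envelope $w_\vq\ge|f_\vq|$. Starting from $w=|f|$,
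iterate
\begin{equation}
  w\mapsto|f|+\frac{w*w}{8N\delta},\qquad
  (w*w)_\vq=\sum_\vk w_\vk w_{\vq-\vk}.
\end{equation}
The iterates increase. Since $\sum|f|\le N\delta$, induction gives
$\sum w\le2N\delta$. Young's inequality then gives, again by induction,
$\|w\|_{\ell^r}\le\frac43\|f\|_{\ell^r}$ for $r=2,\infty$. The limit $w$
is even and satisfies
\begin{equation}
  \sum_\vq w_\vq\le2N\delta,\qquad w_\vq\le\frac{4}{3s_0},\qquad
  \sum_\vq w_\vq^2\le2\sum_\vq f_\vq^2,\qquad w*w\le8N\delta\,w .
\label{eq:w}
\end{equation}
Let $\|v\|$ be the smallest number for which
$|\hat v(\vq)|\le\|v\|w_\vq/N$ at all $\vq$. Equation~\eqref{eq:w}
implies
\begin{equation}
  \sup|v|\le2\delta\|v\|,\qquad |\overline v|\le\frac CN\|v\|,\qquad
  \|vv'\|\le8\delta\|v\|\|v'\|,\qquad
  \|v\star v'\|\le\frac CN\|v\|\|v'\| .
\label{eq:norm}
\end{equation}

\subsection{Sequential placement}

Let $\Theta$ be the set of real even sequences $\theta_\vq$ with
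$\theta_0=0$ and $|\theta_\vq-f_\vq|\le s_0^2w_\vq/3$. It is convex and
compact in $\ell^1$. Its elements obey $\theta_\vq\le1-s_0/2$ and
$|\theta_\vq|\le2w_\vq$. For $\tau\in[0,1]$ define
\begin{equation}
  \kappa(\theta,\tau)=\frac{\theta}{1-\theta+\theta\tau}.
\end{equation}
The denominator is at least $s_0/2$, so $\kappa$ and
$\partial_\tau\kappa$ are $O(|\theta|)$. Elementary integration gives
\begin{equation}
  \int_0^1(2\tau\kappa-\tau^2\kappa^2)\,d\tau=\theta,\qquad
  \int_0^1\tau\kappa^2\,d\tau=-\ln(1-\theta)-\theta\equiv\Phi(\theta).
\label{eq:kappa}
\end{equation}
Note that $-Nh_0=\frac12\sum_\vq\Phi(f_\vq)$.

Fix $\theta\in\Theta$. For $n=1,\dots,N$, let $\tau_n=1-n/N$ and
$\kappa_n(\vq)=\kappa(\theta_\vq,\tau_n)$. Define real even functions
$u_n$, and complex even functions $\zeta_n$, by
\begin{equation}
  \hat u_n(\vq)=-\frac{4\kappa_n(\vq)}{\epsilon(1-\epsilon)N},\qquad
  \zeta_n=iu_n-u_n^2+\overline{u_n^2}.
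\end{equation}
Both have zero mean. From Eq.~\eqref{eq:norm},
\begin{equation}
  \|u_n\|,\ \|\zeta_n\|\le C/\epsilon,\qquad
  \sup|u_n|\le C\epsilon^2\le1,\qquad
  \overline{u_n^2}\le C\epsilon/N .
\label{eq:u}
\end{equation}
Since $|1-u^2+iu|\le1$ for $|u|\le1$, it follows that
$|1+\zeta_n|\le1+C\epsilon/N$.

The particles are placed in order, with the help of a field $W_n(\vr)$
that starts from $W_1\equiv1$. Let
$F_n=\frac14({\rm Im}\,W_n-\overline{{\rm Im}\,W_n})$. At step $n$ we
toss an independent coin.
\begin{enumerate}
\item With probability $1-\epsilon$ the particle is free. Its position
  $\vR_n$ is uniform, and
  $W_{n+1}(\vr)=W_n(\vr)[1+\zeta_n(\vr-\vR_n)]$.
\item With probability $\epsilon$ the particle is steered. Its position
  has the density $1+F_n$, and $W_{n+1}=W_n$.
\end{enumerate}
We always have $|W_n|\le e^{C\epsilon}\le2$, so $|F_n|\le1$ and the
second rule is well defined. Given all earlier positions and coins,
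$\vR_n$ has the density $1+\epsilon F_n$. Because
$\overline{\zeta_n}=0$, the field $W_n(\vr)$ is a martingale of mean
$1$, and $F_n(\vr)$ is a martingale too.

The second moments of $W_n$ are explicit,
\begin{equation}
  \langle W_n(\vr)W_n^*(\vr')\rangle=\prod_{l<n}
  \left[1+(1-\epsilon)(\zeta_l\star\zeta_l^*)(\vr-\vr')\right],
\label{eq:WW}
\end{equation}
and the same formula holds without the complex conjugations. We use
${\rm Im}\,W\,{\rm Im}\,W'=\frac12{\rm Re}(WW'^*-WW')$ and expand the
products. The constant terms cancel, and the first-order terms involve
only ${\rm Im}\,\zeta_l=u_l$. Thus the covariance
$\Gamma_n(\vr-\vr')=\langle{\rm Im}\,W_n(\vr)\,{\rm Im}\,W_n(\vr')\rangle$
is
\begin{equation}
  \Gamma_n=(1-\epsilon)\sum_{l<n}u_l\star u_l+E_n,
\end{equation}
where $E_n$ collects the terms of second and higher order.

We need two estimates of $E_n$. First, the norms of the convolutions in
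either product add up to at most $\Lambda=C/\epsilon^2$. Since
$\delta\Lambda\le C\epsilon$,
\begin{equation}
  \|E_n\|\le\sum_{j\ge2}\frac{(8\delta)^{j-1}\Lambda^j}{j!}
  \le C\delta\Lambda^2\le C/\epsilon .
\end{equation}
For $\vq\ne0$ we have
$\langle|\hat F_n(\vq)|^2\rangle=\hat\Gamma_n(\vq)/16$, and hence
\begin{equation}
  \epsilon^2\langle|\hat F_n(\vq)|^2\rangle
  =\frac1{N^2}\sum_{l<n}\kappa_l(\vq)^2+O(\epsilon w_\vq/N).
\label{eq:Fq}
\end{equation}
Second, at zero separation each convolution is bounded by
$\overline{|\zeta_l|^2}\le2\overline{u_l^2}$. With
$U_n=\sum_{l<n}\overline{u_l^2}\le C\epsilon$, this gives
$|E_n(0)|\le CU_n^2\le C\epsilon U_n$. Therefore
\begin{equation}
  \epsilon^2\langle\overline{F_n^2}\rangle
  \le\frac{\epsilon^2}{16}\Gamma_n(0)
  \le\frac{1+C\epsilon}{N^2}\sum_{l<n}\sum_\vq\kappa_l(\vq)^2 .
\label{eq:F2}
\end{equation}

\subsection{Structure factor}

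Let $S^\theta$ be the structure factor of this process, and let
$\vq\ne0$. By the martingale property, for any $j>n$ the mean of
$e^{-i\vq\cdot\vR_j}$ given the first $n$ steps is
$\epsilon\hat F_{n+1}(\vq)$. Hence
\begin{equation}
  S^\theta(\vq)=1+2\sum_{n=1}^N\tau_n\,{\rm Re}\,
  \langle e^{i\vq\cdot\vR_n}\epsilon\hat F_{n+1}(\vq)\rangle .
\end{equation}
We split $F_{n+1}$ into $F_n$ and an increment. The first part
contributes $\epsilon^2\langle|\hat F_n|^2\rangle$ to the average. The
increment vanishes unless particle $n$ is free. In that case $\vR_n$ is
independent of $W_n$, whose mean is $1$, so the mean increment at given
$\vR_n$ is $\frac14u_n(\vr-\vR_n)$. It contributes
$\epsilon(1-\epsilon)\hat u_n/4=-\kappa_n/N$.

We now use Eq.~\eqref{eq:Fq} and the identity
$(2/N)\sum_{n>l}\tau_n=\tau_l^2-\tau_l/N$, which give
\begin{equation}
  1-S^\theta(\vq)=\frac1N\sum_{l=1}^N
  (2\tau_l\kappa_l-\tau_l^2\kappa_l^2)+O(\epsilon w_\vq)
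  =\theta_\vq+O(\epsilon w_\vq).
\label{eq:Stheta}
\end{equation}
In the last step the Riemann sum was replaced by the first integral of
Eq.~\eqref{eq:kappa}, with an error $O(w_\vq/N)$.

Consider the map $\theta\mapsto\theta+f-(1-S^\theta)$, with its $\vq=0$
component set to zero. By Eq.~\eqref{eq:Stheta}, the image differs from
$f$ by $O(\epsilon w_\vq)$, so the map sends $\Theta$ into itself when
$\delta_0$ is small. Each component is continuous in $\theta$, by the
explicit formulas above. Domination by $w$ then makes the map continuous
in $\ell^1$. By Schauder's theorem, a continuous map of a compact convex
subset of a Banach space into itself has a fixed point. At that point,
\begin{equation}
  S^\theta=S,\qquad|\theta_\vq-f_\vq|\le C\epsilon w_\vq .
\label{eq:fixed}
\end{equation}

\subsection{Entropy}

By the chain rule, $D$ is the sum over $n$ of the mean deficit of
$\vR_n$ given the earlier positions. By convexity, conditioning also on
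the earlier coins can only increase each term. For $|x|\le\epsilon$ we
have $(1+x)\ln(1+x)\le x+x^2/[2(1-\epsilon)]$. Using
$\overline{F_n}=0$ and Eq.~\eqref{eq:F2}, we obtain
\begin{equation}
  D\le\frac{\epsilon^2}{2(1-\epsilon)}\sum_n
  \langle\overline{F_n^2}\rangle
  \le\frac{1+C\epsilon}{2}\sum_\vq\frac1N\sum_l\tau_l\kappa_l(\vq)^2 .
\end{equation}
By Eq.~\eqref{eq:kappa}, the inner Riemann sum is
$\Phi(\theta_\vq)+O(w_\vq^2/N)$. By Eq.~\eqref{eq:fixed}, this equals
$\Phi(f_\vq)+O(\epsilon w_\vq^2)$. Finally, $\Phi(f)\ge s_0^2f^2/2$ in
the allowed range of $f$, so Eq.~\eqref{eq:w} gives
$\sum w_\vq^2\le C\sum\Phi(f_\vq)$. Altogether,
\begin{equation}
  D\le\frac{1+C\epsilon}{2}\sum_\vq\Phi(f_\vq)=-(1+C\epsilon)Nh_0[S].
\end{equation}
Averaging over labels and translations completes the proof of
Eq.~\eqref{eq:converse}.

\section{Extension to mixtures}
\label{app_mix}

Let species $a$ have $N_a$ particles, with $N=\sum_aN_a$. For $\vq\ne0$
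define the Hermitian matrix
$\mathsf S_{ab}(\vq)=\langle\trho_a(\vq)\trho_b^*(\vq)\rangle/\sqrt{N_aN_b}$,
and set $\mathsf S(0)=0$. Now $\Smax$ is the larger of $1$ and the
supremum of all eigenvalues. Choose finitely many modes $j$, each
consisting of a wavevector $\vk_j\ne0$ and a unit eigenvector $\xi_j$ of
$\mathsf S(\vk_j)$ with eigenvalue $s_j<1$. Eigenvectors at the same
wavevector are taken orthogonal, and the collection is taken symmetric
under $(\vk,\xi)\to(-\vk,\xi^*)$. We show that
\begin{equation}
  h\le\frac{1}{1+\eta}\,\frac1{2N}\sum_j(\ln s_j-s_j+1),\qquad
  \eta=\max_{a,\,|\ve|=1}\frac1{N_a}\sum_j(\Smax-s_j)
  |\xi_{j,a}|^2(\hk_j\cdot\ve)^2 .
\label{eq:mix}
\end{equation}

Gaussian smoothing leaves the eigenvectors unchanged and is continuous
in the eigenvalues, so we may again assume a smooth positive density.
Take $M>\Smax$, and take $\eta'$ larger than the value of $\eta$
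computed with $M$. Let $\beta_j(t)$ be given by Eq.~\eqref{eq:protocol}
with $s_j$ and $k_j$. With $a(n)$ the species of particle $n$, define
\begin{equation}
  A_j+iB_j=\sum_n\frac{\xi_{j,a(n)}}{\sqrt{N_{a(n)}}}\,
  e^{i\vk_j\cdot\vR_n}\,\hk_j\cdot\nabla_n,\qquad
  {\cal L}=\frac12\sum_j\beta_j(A_j^2+B_j^2)
  +\sum_n\nabla_n\cdot\nu_{a(n)}\nabla_n .
\end{equation}
We also define the matrices
$\mathsf B(\vk)=\sum_{j:\vk_j=\vk}\beta_j\xi_j\xi_j^\dagger$ and
$\mathsf B'_{ab}=\mathsf B_{ab}/\sqrt{N_aN_b}$. The diffusion tensors
are chosen as
$\nu_a=\frac12[\eta'I-\sum_\vk\mathsf B'_{aa}(\vk)\hk\hk^{\rm T}]$,
and are positive definite by the choice of $\eta'$.

The right-hand sides of Eqs.~\eqref{eq:id1} and \eqref{eq:id2} become
$-k_j^2$ and $k_j^2\,\xi_j^\dagger\mathsf S\xi_j$. Hence
Eq.~\eqref{eq:Ddot} holds with a sum over $j$ and with
$\xi_j^\dagger\mathsf S(\vk_j,t)\xi_j$ in place of $S$. The calculation
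leading to Eq.~\eqref{eq:Sdot} gives, for $\mathsf y=MI-\mathsf S$,
\begin{equation}
  \partial_t\mathsf y(\vq)=-q^2\mathsf B(\vq)-\eta'q^2\mathsf y(\vq)
  +\sum_\vk(\hk\cdot\vq)^2\,\mathsf B'(\vk)\circ\mathsf y(\vq-\vk)
  +2(M-1)\,{\rm diag}(\vq\cdot\nu_a\vq),
\end{equation}
where $\circ$ is the entrywise product. By the Schur product theorem,
the last two terms are positive semidefinite as long as $\mathsf y$ is.
Thus Eq.~\eqref{eq:ydot} holds as a matrix inequality. Since
$\mathsf B(\vq)$ and the initial $\mathsf y(\vq)$ are diagonal in a
common basis, its integration gives Eq.~\eqref{eq:ylow} in that basis.
The continuation argument of Sec.~\ref{sec_upper} then yields
$\xi_j^\dagger\mathsf S\xi_j\le M-\beta_j$ while mode $j$ is stirred.
Integrating as in Eq.~\eqref{eq:Dlow}, and letting $M\to\Smax$ and
$\eta'\to\eta$, we obtain Eq.~\eqref{eq:mix}.

\end{document}
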